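\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vep}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Robust absence of periodic orbits for smooth impulsive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Impulsive semiflows; Closing lemma; General density theorem; Renormalization}
\subjclass[2020]{37C20, 37C27, 37E20, 34A37}

\begin{abstract}
Pugh's general density theorem has a counterpart for impulsive semiflows with a $C^1$-generic impulse, and it was not known whether this extends to stronger topologies. We prove that it extends to none of the topologies $C^r$, $r>1$. For each such $r$ and each closed manifold of dimension at least three, we construct a smooth flow, a compact impulsive region and a $C^r$-open set of impulses for which the impulsive semiflow has a persistent adding machine, while no periodic orbit undergoes an impulse. Hence the closing lemma, the general density theorem and the ergodic closing lemma all fail on an open set. In the same systems, periodic orbits can be created by $C^1$-small perturbations. The proof rests on a renormalization scheme in which the dynamics cancels, at every scale, the perturbation applied to the impulse.
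\end{abstract}

\maketitle

\section{Introduction}

An impulsive system follows a flow until it reaches a prescribed region, where a map, called the impulse, displaces it instantly. Impacts, harvesting and feedback resets are modeled in this way. The jumps destroy continuity, and with it some basic guarantees of topological dynamics: the non-wandering set need not be invariant, and invariant measures need not exist \cite{AC}. It is therefore natural to ask what a typical impulse does, and first of all whether its recurrence is accounted for by periodic orbits.

\medskip
For diffeomorphisms and vector fields, the $C^1$ theory is classical. It comprises Pugh's closing lemma and general density theorem \cite{Pu1,Pu2}, Ma\~n\'e's ergodic closing lemma \cite{Ma} and the connecting lemma of Bonatti and Crovisier \cite{BC}. Closing orbits in higher regularity is the tenth problem in Smale's list \cite{Sm}. Positive answers use special structure, as for interval maps \cite{Yo} or Hamiltonian surface diffeomorphisms \cite{AI}. On the negative side, Gutierrez \cite{Gu} found a flow on the punctured torus with a recurrent orbit that no $C^2$-small perturbation closes. Herman \cite{He} found Hamiltonian counterexamples, based on KAM theory, in high regularity.

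\medskip
The generic theory of impulsive semiflows was initiated by Siqueira, Torres and Varandas \cite{STV}. They fix the flow and the impulsive region and let the impulse vary. Their main theorem states that, for a $C^1$-generic impulse, hyperbolic periodic orbits are dense in the part of the non-wandering set that lies in the impulsive region. A $C^0$ version was obtained with Bessa \cite{BSTV}. The final section of \cite{STV} points out that the closing lemma is not known in stronger topologies, and it also raises the question of an ergodic closing lemma.

\medskip
In this paper we settle the closing problem for impulses in every topology $C^r$ with $r>1$, and the answer is negative. We construct \emph{open} sets of impulses with nontrivial recurrence and with no periodic orbit that jumps (Theorem~\ref{thmA}). The examples satisfy the hypotheses of \cite{STV}: the flow is $C^\infty$ and may be taken without equilibria, the impulsive region is compact, and the hitting time has bounded derivative. The same examples can be closed in the $C^1$ topology (Theorem~\ref{thmC}). So $r=1$ is the exact limit of the theory. We stress that, as in \cite{STV}, only the impulse is perturbed. Our results do not decide Smale's problem for diffeomorphisms or vector fields.

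\medskip
The mechanism is the following. The same impulse acts at every return, and at small scales a $C^{1+\alpha}$ perturbation of it is almost affine. Along one distinguished direction it therefore amounts to two unknown numbers, an error of position and an error of slope. We design the flow so that both errors cancel to first order over five successive returns. The composition of these returns, suitably magnified, looks like the original impulse, and the cancellation repeats at the next scale. Thus every nearby impulse is infinitely renormalizable, with the same combinatorics.

Several ideas come from elsewhere. Obstructing closing by obstacles placed at all scales is the idea of Gutierrez \cite{Gu}. Nesting an error-cancelling sequence inside itself is the principle of concatenated dynamical decoupling in quantum control \cite{KL}, which descends from the spin echo \cite{Ha}. Adding machines are familiar from period doubling \cite{BF,Fe}. There they are accumulated by periodic orbits and renormalization has an unstable direction, and neither happens here.

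\medskip
The paper is organized as follows. Section~\ref{sec:statements} contains the definitions and the main results. Section~\ref{sec:prelim} introduces a model for the first return map, together with two elementary lemmas. We renormalize the model in Section~\ref{sec:renorm} and describe its dynamics in Section~\ref{sec:odometer}. Theorem~\ref{thmA} and Corollary~\ref{corB} are proved in Section~\ref{sec:proofA}, and Theorem~\ref{thmC} in Section~\ref{sec:proofC}. Section~\ref{sec:final} lists some questions that remain open.

\section{Setting and statements}\label{sec:statements}

\subsection{Impulsive semiflows}
Let $\varphi$ be the flow of a smooth vector field $X$ on a closed manifold $M$. Let $D\subset M$ be a compact codimension one submanifold with boundary, transverse to $X$. An \emph{impulse} is a map $I\colon D\to M$ with $I(D)\cap D=\emptyset$. Put
\[
\tau_1(z)=\inf\{t>0:\varphi_t(z)\in D\}\in(0,+\infty].
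\]
The trajectory of $z$ under the \emph{impulsive semiflow} $\psi_I$ follows $\varphi$ on $[0,\tau_1(z))$. If $\tau_1(z)<\infty$, it then jumps to $I(\varphi_{\tau_1(z)}(z))$ and starts afresh. Successive points of impact on $D$ are related by the partially defined \emph{first return map}
\[
T_I(\zeta)=\varphi_{\tau_1(I(\zeta))}(I(\zeta)).
\]
We write $\Per(\psi_I)$ for the set of periodic points. The non-wandering set $\Omega(\psi_I)$ consists of the points each of whose neighborhoods $U$ satisfies $\psi_{I,t}(U)\cap U\neq\emptyset$ for arbitrarily large $t$.

\subsection{Space of impulses}
Following \cite{STV}, let $\mathscr I_D^{\mathcal T}$ be the set of impulses $I$ with three properties: $I$ is a $C^1$ embedding, $I(D)$ is transverse to $X$, and $\tau_1|_{I(D)}$ has uniformly bounded derivative on its domains of smoothness. For $1<r\le\infty$ we give the impulses of class $C^r$ the $C^r$ topology, defined by H\"older norms when $r$ is not an integer.

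\subsection{Statements}
Let $\Z_5$ denote the group of $5$-adic integers.

\begin{maintheorem}\label{thmA}
Let $M$ be a closed manifold of dimension $d\ge3$ and let $0<\alpha<1$. There exist a $C^\infty$ vector field $X$, a finite disjoint union $D$ of closed codimension one discs transverse to $X$, a $C^\infty$ impulse $I_0$ and a $C^{1+\alpha}$-open neighborhood $\mathcal U\subset\mathscr I_D^{\mathcal T}$ of $I_0$ such that, for every $I\in\mathcal U$:
\begin{enumerate}
\item no periodic orbit of $\psi_I$ undergoes an impulse, and $\overline{\Per(\psi_I)}\cap\inte D=\emptyset$;
\item there are a Cantor set $\Lambda_I\subset\Omega(\psi_I)\cap\inte D$ and a homeomorphism $\pi\colon\Z_5\to\Lambda_I$ with $T_I(\pi(\theta))=\pi(\theta+1)$ for all $\theta\neq-1$;
\item $\psi_I$ has an ergodic invariant probability $\mu_I$ with $\mu_I(U)>0$, where $U\subset M$ is a fixed open set that meets no periodic orbit of any $\psi_J$, $J\in\mathcal U$.
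\end{enumerate}
If $M=S^{d-1}\times S^1$, then $X$ can be taken to be the suspension of a diffeomorphism.
\end{maintheorem}

\begin{maincorollary}\label{corB}
Let $1<r\le\infty$. On every closed manifold of dimension at least three there are a smooth flow, an impulsive region $D$ and a nonempty $C^r$-open set $\mathcal V\subset\mathscr I_D^{\mathcal T}$ such that the following hold for every $I\in\mathcal V$.
\begin{enumerate}
\item The closing lemma fails: some recurrent point of $\psi_I$ has a neighborhood that meets no periodic orbit of any $\psi_J$, $J\in\mathcal V$.
\item The general density theorem fails: $\overline{\Per(\psi_I)}\cap D\neq\Omega(\psi_I)\cap D$.
\item The ergodic closing lemma fails: some ergodic measure of $\psi_I$ is not a weak$^*$ limit of periodic measures of semiflows $\psi_J$, $J\in\mathcal V$.
\end{enumerate}
The same is true in the space of impulses with a suitable fixed image $\hat D$.
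\end{maincorollary}

Our last result shows that the obstruction disappears at $r=1$. Its proof does not use the results of \cite{STV}.

\begin{maintheorem}\label{thmC}
Let $I\in\mathcal U$. There are $C^\infty$ diffeomorphisms $\Phi_n$ of $D$, converging to the identity in the $C^1$ topology, such that $\psi_{I\circ\Phi_n}$ has a periodic orbit with $5^n$ impulses per period. The sets of points of impact of these orbits converge to $\Lambda_I$ in the Hausdorff metric.
\end{maintheorem}

We will write the first return map as $T_I=G\circ C_0$. The map $C_0$ is the impulse read in coordinates, and we only know it approximately. The map $G$ is produced by the flow, so it is the same for all impulses. We first study such compositions abstractly and then realize $G$ by a smooth flow.

\section{Preliminaries}\label{sec:prelim}

\subsection{A model for the first return map}
Fix $d\ge3$ and $0<\alpha<1$. We write points of $\R^{d-1}$ as $(x,y)\in\R\times\R^{d-2}$ and maps as $H=(H^1,H^2)$. Let $B$ be the closed unit ball of $\R^{d-2}$ and put $Q=[-5,5]\times B$. For a map on a compact convex set, let
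\[
\|H\|_{1+\alpha}=\max\{\sup|H|,\ \sup\|DH\|,\ [DH]_\alpha\},
\]
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm.

Let $\kappa=1/100$, and let $K\ge10^4$ be a constant to be chosen later. Put $N(\xi)=(\exp(5\xi)-1)/5$. On the intervals $W_i=(i-\kappa,i+\kappa)$, $1\le i\le4$, define
\begin{equation}\label{eq:rules}
\begin{aligned}
g_1(1+\xi)&=-1+N(\xi), & g_2(2+\xi)&=-2+\xi,\\
g_3(3+\xi)&=-3+\tfrac12N^{-1}(\xi),\qquad & g_4(4+\xi)&=1-K^{-1}+2\xi .
\end{aligned}
\end{equation}
Set $V_i=g_i(W_i)$ and $(w_1,w_2,w_3,w_4)=(-1,-2,-3,1)$. Then
\begin{equation}\label{eq:Vi}
\tfrac13\le g_i'\le2\qquad\text{and}\qquad V_i\subset[w_i-3\kappa,\,w_i+3\kappa].
\end{equation}
We repeat these maps at all scales by setting
\begin{equation}\label{eq:G}
G(x,y)=\big(K^{-l}g_i(K^lx),\,y\big)\qquad\text{if } K^lx\in W_i,\ l\ge0,\ 1\le i\le4 .
\end{equation}
Elsewhere $G$ is undefined. We call $K^{-l}W_i$ a \emph{window of level $l$}. The intervals $K^{-l}V_i$ are pairwise disjoint, so $G$ is injective.

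Fix a smooth compact convex disc $D_0$ with $Q\subset D_0\subset[-\frac{11}2,\frac{11}2]\times\frac32B$. We shall consider maps $C_0\colon D_0\to\R^{d-1}$ close to
\[
C_*(x,y)=(1-x,0),
\]
and the partially defined map $T=G\circ C_0$. If $\sup|C_0-C_*|\le\frac12$, then $T$ takes values in $[-4,4]\times\frac12B\subset\inte Q$.

\subsection{Two elementary lemmas}

\begin{lemma}\label{le:comp}
Let $H,\tilde H$ be $C^{1+\alpha}$ maps of norm at most $R$ from a compact convex set into a compact convex set $Z$. If $v\in C^{1+\alpha}(Z)$ and $\Gamma\in C^3(Z)$, then
\[
\|v\circ H\|_{1+\alpha}\le c\|v\|_{1+\alpha},\qquad
\|\Gamma\circ H-\Gamma\circ\tilde H\|_{1+\alpha}\le c\|H-\tilde H\|_{1+\alpha}.
\]
Here $c$ depends only on $R$, on the diameters of the two sets and, in the second inequality, on $\|\Gamma\|_{C^3}$.
\end{lemma}

\begin{proof}
The first inequality follows from the chain rule. For the second, write
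\[
\Gamma\circ H-\Gamma\circ\tilde H=\Big(\int_0^1D\Gamma\big(\tilde H+s(H-\tilde H)\big)\,ds\Big)(H-\tilde H).
\]
Apply the first inequality to the integrand and use that $C^{1+\alpha}$ is an algebra.
\end{proof}

In the next lemma, matrices are written in blocks according to the splitting $\R\times\R^{d-2}$.

\begin{lemma}\label{le:cone}
Let $0<\vep\le1/100$. Let $A$ be a finite product of matrices $L$, each satisfying $|L_{11}|\ge\frac14$ and $\|L_{12}\|,\|L_{21}\|,\|L_{22}\|\le2\vep$. Then
\[
\|A_{12}\|,\ \|A_{21}\|,\ \|A_{22}\|\le16\vep|A_{11}|.
\]
\end{lemma}

\begin{proof}
Put $\lambda=16\vep$. The claim is clear for a single factor. Let $A'=LA$ and assume that $\|A_{21}\|\le\lambda|A_{11}|$. Then
\[
|A'_{11}|\ge(\tfrac14-2\vep\lambda)|A_{11}|\ge\tfrac15|A_{11}|,\qquad
\|A'_{21}\|\le2\vep(1+\lambda)|A_{11}|\le\lambda|A'_{11}|.
\]
This proves the bound on $A_{21}$ by induction. The bound on $A_{12}$ follows by transposition. Finally, if $\|A_{22}\|\le\lambda|A_{11}|$, then
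\[
\|A'_{22}\|=\|L_{21}A_{12}+L_{22}A_{22}\|\le4\vep\lambda|A_{11}|\le\lambda|A'_{11}|. \qedhere
\]
\end{proof}

\section{Renormalization}\label{sec:renorm}

In this section $c\ge1$ and $\delta>0$ denote constants that depend only on $d$ and $\alpha$. In particular they do not depend on $K$, which enters \eqref{eq:rules} only through an additive constant in $[0,10^{-4}]$. Let $\Delta=[-\kappa/10,\kappa/10]$, and note that $[-5/K,5/K]\subset\Delta$.

\subsection{Cancellation of affine errors}
For small $u,a\in\R$, let $\ell(x)=1-x+u+ax$. Thus $u$ is an error of position and $a$ is an error of slope. Consider
\[
f_{u,a}=\ell\circ g_4\circ\ell\circ g_3\circ\ell\circ g_2\circ\ell\circ g_1\circ\ell .
\]

\begin{lemma}\label{le:affine}
If $|u|,|a|\le\delta$, then $f_{u,a}$ is defined on $\Delta$, and
\[
f_{u,0}(x)=K^{-1}-x,\qquad \|f_{u,a}-f_{u,0}\|_{C^2}\le c|a|,\qquad |f'_{u,a}(0)+1|\le c|a|(|u|+|a|).
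\]
\end{lemma}

\begin{proof}
Let $i+\xi_i$ be the point at which $g_i$ is applied. By \eqref{eq:rules},
\begin{align*}
\xi_1&=u-(1-a)x, & \xi_2&=u-a-(1-a)N(\xi_1),\\
\xi_3&=u-2a-(1-a)\xi_2, & \xi_4&=u-3a-\tfrac12(1-a)N^{-1}(\xi_3),
\end{align*}
and
\[
f_{u,a}(x)=K^{-1}+u+a(1-K^{-1})-2(1-a)\xi_4 .
\]
For $u=a=0$ and $x\in\Delta$, all the $|\xi_i|$ are less than $\kappa/5$. So the composition is defined for small $u$ and $a$, and it is smooth in $(x,u,a)$.

If $a=0$, then $\xi_3=N(\xi_1)$ and $\xi_4=(u+x)/2$. Hence $f_{u,0}(x)=K^{-1}-x$, whatever the value of $u$. The second assertion follows by smoothness.

By the chain rule,
\[
f'_{u,a}(x)=-(1-a)^5\,\frac{\exp(5\xi_1)}{1+5\xi_3}.
\]
At $x=u=0$ we have $\xi_1=0$ and $\xi_3=-a-a^2$, so
\[
f'_{0,a}(0)=-\frac{(1-a)^5}{1-5a-5a^2}=-1+O(a^2).
\]
The smooth function $(u,a)\mapsto f'_{u,a}(0)+1$ vanishes on $\{a=0\}$, and its derivative in $a$ vanishes at the origin. This gives the last assertion.
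\end{proof}

\subsection{One step of renormalization}
For a $C^{1+\alpha}$ map $C\colon Q\to\R^{d-1}$, put
\begin{gather*}
u(C)=C^1(0)-1,\qquad a(C)=\partial_xC^1(0)+1,\qquad \eta(C)=[DC]_\alpha,\\
b(C)=\max\{|C^2(0)|,\ \sup\|\partial_yC^1\|,\ \sup\|DC^2\|\}.
\end{gather*}
We drop the argument $C$ when it is clear. Let $C^{u,a}(x,y)=(1-x+u+ax,0)$. Since $Q$ is convex and bounded,
\begin{equation}\label{eq:approx}
\|C-C^{u,a}\|_{1+\alpha}\le c(\eta+b).
\end{equation}
Write $G_i(x,y)=(g_i(x),y)$ and
\[
F=C\circ G_4\circ C\circ G_3\circ C\circ G_2\circ C\circ G_1\circ C .
\]

\begin{lemma}\label{le:step}
Assume that $|u|,|a|,\eta,b\le\delta$. Then $F$ is defined on $\Delta\times B$. This means that $C$ is always applied at points of $Q$, and $G_i$ at points of $W_i\times B$. Moreover,
\[
|F^2|\le c(\eta+b)\le\tfrac12,
\]
and there is a unique $y_*\in B$ with $F^2(0,y_*)=y_*$. The map
\[
\mathcal RC(x,y)=K\big[F(x/K,\,y_*+y/K)-(0,y_*)\big]
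\]
is defined on $Q$, its second component vanishes at $0$, and
\begin{align}
|u(\mathcal RC)|&\le cK(|a|+\eta+b),\label{eq:u}\\
|a(\mathcal RC)|&\le c|a|(|u|+|a|)+c(\eta+b),\label{eq:a}\\
\eta(\mathcal RC)&\le cK^{-\alpha}(|a|+\eta+b).\label{eq:eta}
\end{align}
\end{lemma}

\begin{proof}
For $C=C_*$, the intermediate points of the composition lie well inside the required sets, by the proof of Lemma~\ref{le:affine}. The same is therefore true when $\delta$ is small.

Replacing $C$ by $C^{u,a}$ in the definition of $F$ gives the map $(f_{u,a}(x),0)$. We compare the two compositions one factor at a time. Let $H$ and $\tilde H$ be corresponding partial compositions. If the next factor is some $G_i$, apply the second inequality of Lemma~\ref{le:comp}. If it is $C$, write
\[
C\circ H-C^{u,a}\circ\tilde H=(C-C^{u,a})\circ H+\big(C^{u,a}\circ H-C^{u,a}\circ\tilde H\big),
\]
and apply both inequalities together with \eqref{eq:approx}. After nine steps we obtain
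\begin{equation}\label{eq:F}
\|F-(f_{u,a},0)\|_{1+\alpha}\le c(\eta+b)\qquad\text{on }\Delta\times B .
\end{equation}
For small $\delta$, the map $y\mapsto F^2(0,y)$ is thus a contraction of $B$ into $\frac12B$. This gives $y_*$ and shows that $\mathcal RC$ is defined on $Q$. Finally,
\[
u(\mathcal RC)=K\big(F^1(0,y_*)-K^{-1}\big),\quad a(\mathcal RC)=\partial_xF^1(0,y_*)+1,\quad \eta(\mathcal RC)\le K^{-\alpha}[DF]_\alpha .
\]
So \eqref{eq:u}--\eqref{eq:eta} follow from \eqref{eq:F} and Lemma~\ref{le:affine}, after enlarging $c$ and reducing $\delta$.
\end{proof}

The large factor $K$ in \eqref{eq:u} does no harm, because $u$ enters the right-hand sides only through the product $|a||u|$. The factor $K^{-\alpha}$ in \eqref{eq:eta} is the only place where $\alpha>0$ is essential.

\subsection{Infinite renormalization}

\begin{proposition}\label{prop:tower}
There are $K\ge10^4$ and $\vep>0$ with the following property. Suppose that $\|C_0-C_*\|_{1+\alpha}\le\vep$ on $D_0$. Then there are points $y_n$, with $y_0=0$, such that the charts and boxes
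\[
\Theta_n(x,y)=K^n(x,y-y_n),\qquad P_n=\Theta_n^{-1}(Q)
\]
satisfy, for every $n\ge0$:
\begin{itemize}
\item[(i)] the map $C_n=C_0\circ T^{5^n-1}$ is defined on $P_n$, and $\hat C_n=\Theta_n\circ C_n\circ\Theta_n^{-1}$ satisfies $\|\hat C_n-C_*\|_{1+\alpha}\le\kappa$;
\item[(ii)] $P_{n+1}\subset P_n$, and $T^{i5^n}(P_{n+1})\subset P_n\cap\{K^nx\in V_i\}$ for $1\le i\le4$;
\item[(iii)] if $z=(x,y)\in P_n$ and $|x|\le5K^{-n-1}$, then $C_n(T^{4\cdot5^n}(z))$ is defined, and its second coordinate is within $K^{-n-1}$ of $y_{n+1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $c$ and $\delta$ be given by Lemma~\ref{le:step}. Put $\vartheta=1/(4c)$, and fix $K\ge10^4$ with $3cK^{-\alpha}\le\vartheta$. For $\sigma>0$ put $\rho=3cK\sigma$, and consider the conditions
\begin{equation}\label{eq:region}
|u(C)|\le\rho,\qquad |a(C)|\le\sigma,\qquad \eta(C)\le\vartheta\sigma,\qquad b(C)\le\vartheta\sigma .
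\end{equation}
Choose $\sigma$ so small that
\[
\rho\le\delta,\qquad c(\rho+\sigma)\le\tfrac12,\qquad \sigma\le1/K,
\]
and that \eqref{eq:region} implies $\|C-C_*\|_{1+\alpha}\le\kappa$. Put $\vep=\vartheta\sigma/64$.

We prove by induction that $C_n$ is defined on $P_n$ and that $\hat C_n$ satisfies \eqref{eq:region}. This is clear for $n=0$. Assume it for $n$, apply Lemma~\ref{le:step} to $C=\hat C_n$, and set $y_{n+1}=y_n+K^{-n}y_*$. Then $P_{n+1}\subset P_n$.

In the chart $\Theta_n$, the restrictions of $G$ to the windows of level $n$ are the maps $G_i$. Also $T^{5^n}=G\circ C_n$. Hence $F$ represents $C_n\circ T^{4\cdot5^n}$ in this chart. This proves (ii), and it shows that $C_{n+1}$ is defined on $P_{n+1}$ with $\hat C_{n+1}=\mathcal R\hat C_n$. It also proves (iii), because
\[
|F^2-y_*|\le2c(\eta+b)\le\sigma\le1/K .
\]

By \eqref{eq:u}--\eqref{eq:eta},
\begin{gather*}
|u(\hat C_{n+1})|\le3cK\sigma=\rho,\qquad
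|a(\hat C_{n+1})|\le c\sigma(\rho+\sigma)+2c\vartheta\sigma\le\sigma,\\
\eta(\hat C_{n+1})\le3cK^{-\alpha}\sigma\le\vartheta\sigma .
\end{gather*}
In particular $|\partial_x\hat C^1_{n+1}|\le2$ on $Q$.

It remains to bound $b(\hat C_{n+1})$. The derivative of $\hat C_{n+1}$ equals that of $C_0\circ T^{5^{n+1}-1}$. It is therefore a product of matrices of the forms $DC_0$ and $DC_0\cdot DG$. By \eqref{eq:Vi}, these satisfy the hypotheses of Lemma~\ref{le:cone}. So the three blocks of $D\hat C_{n+1}$ other than $\partial_x\hat C^1_{n+1}$ have norm at most $32\vep$. Since $\hat C^2_{n+1}(0)=0$, we get $b(\hat C_{n+1})\le64\vep=\vartheta\sigma$. This completes the induction, and (i) follows.
\end{proof}

\section{The adding machine}\label{sec:odometer}

From now on $K$ and $\vep$ are those of Proposition~\ref{prop:tower}. We assume that $C_0$ is injective and that $\|C_0-C_*\|_{1+\alpha}\le\vep$.

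The compact sets $T^i(P_n)$, $0\le i<5^n$, will be called the \emph{floors of level $n$}. Applying (ii) to the base $5$ digits of $i$, from the highest to the lowest, we obtain
\begin{equation}\label{eq:floors}
T^i(P_n)\subset P_l\cap\{K^lx\in V_j\}\qquad\text{if } 0<i<5^n,\quad i\equiv j5^l \!\!\pmod{5^{l+1}},\quad 1\le j\le4 .
\end{equation}

\begin{proposition}\label{prop:odometer}
The floors of level $n$ are pairwise disjoint, and their diameters tend to $0$ uniformly as $n\to\infty$. The formula
\[
\{\pi(\theta)\}=\bigcap_{n\ge0}T^{\theta\bmod5^n}(P_n)
\]
defines a homeomorphism $\pi$ from $\Z_5$ onto a set $\Lambda\subset\inte Q$, and $T(\pi(\theta))=\pi(\theta+1)$ for $\theta\ne-1$. Every bi-infinite orbit of $T$ is contained in $\Lambda$, and $T$ has no periodic point.
\end{proposition}

\begin{proof}
By \eqref{eq:floors} and \eqref{eq:Vi}, on $T^i(P_n)$ with $0<i<5^n$ we have $|x|\ge\frac12K^{1-n}>5K^{-n}$. So these floors miss $P_n$. Since $T$ is injective, the floors of level $n$ are pairwise disjoint.

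On $P_n$, the map $T^i$ is a composition of at most $4n$ maps $G\circ C_l$, each with derivative of norm at most $4$. As $P_n$ is convex, the floors have diameter at most $11(256/K)^n$.

By (ii), $T^{i+j5^n}(P_{n+1})\subset T^i(P_n)$ for $0\le i<5^n$ and $0\le j\le4$. It follows that $\pi$ is a homeomorphism onto the set $\Lambda$ of points that lie in a floor of every level. If $\theta\neq-1$, then $\theta\bmod5^n\le5^n-2$ for large $n$. So $T$ is defined at $\pi(\theta)$ and sends it to $\pi(\theta+1)$. Since the range of $T$ lies in $[-4,4]\times\frac12B$, so does $\Lambda$.

\smallskip
Now let $(z_j)_{j\in\Z}$ be an orbit of $T$. We claim that for each $n$ there is $j_n$ such that $z_j\in P_n$ whenever $j\equiv j_n\pmod{5^n}$. This holds for $n=0$. Assume it for $n$, and put $\omega_m=\Theta_n(z_{j_n+m5^n})\in Q$.

The point $\omega_{m+1}$ is obtained from $\hat C_n(\omega_m)$ by the formula \eqref{eq:G}, for some $l\ge-n$. By (i), the first coordinate of $\hat C_n(\omega_m)$ has modulus less than $7$, so in fact $l\ge0$. Put $V_0=[-4/K,4/K]$ and $w_0=0$. Then the first coordinate of every $\omega_m$ lies in exactly one $V_i$, $0\le i\le4$. We call this $i$ the \emph{type} of $\omega_m$.

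If $\omega_m$ has type $i$, then the first coordinate of $\hat C_n(\omega_m)$ is within $4\kappa$ of $1-w_i$. For $i=0,1,2,3,4$, the number $1-w_i$ equals $1,2,3,4,0$, respectively. If $i\le3$, the only window within that distance is $W_{i+1}$. If $i=4$, only windows of positive level are within that distance. In either case $\omega_{m+1}$ has type $i+1$ modulo $5$.

So exactly every fifth term has type $0$. The corresponding points $z_j$ lie in $P_n$ and satisfy $|x|\le4K^{-n-1}$. Each of them is the image of the preceding one under $G\circ C_n\circ T^{4\cdot5^n}$, and $G$ preserves the second coordinate. By (iii) they all lie in $P_{n+1}$. This proves the claim.

Consequently every $z_j$ lies in a floor of each level, that is, $z_j\in\Lambda$. Moreover the orbit visits the $5^n$ disjoint floors of level $n$ cyclically. If it were periodic, its period would be divisible by $5^n$ for every $n$, which is impossible.
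\end{proof}

\section{Proof of Theorem~\ref{thmA} and Corollary~\ref{corB}}\label{sec:proofA}

We now realize $G$ by a smooth flow. A first saddle magnifies a window of level $l$ to a fixed size, and one of the maps $g_i$ is applied. A second saddle then shrinks the result by the same factor. In the meantime the coordinate $y$ keeps track of $l$.

\subsection{The flow}
Take three disjoint large balls $U_p,U_q,U_s$ in $\R^{d-1}$. On the first two we use coordinates $(x,y)$ translated to their centers $p$ and $q$. Prescribe a map $h$ as follows:
\begin{itemize}
\item[(a)] $h(x,y)=(Kx,y/K)\in U_p$ on $A_p=[-7,7]\times5B\subset U_p$;
\item[(b)] $h(x,y)=(Kg_i(x/K),y)\in U_q$ on $K\overline{W_i}\times B\subset U_p$, for $1\le i\le4$;
\item[(c)] $h(x,y)=(x/K,Ky)\in U_q$ on $A_q=[-4K,4K]\times B\subset U_q$;
\item[(d)] $h$ is a contracting homothety of a closed ball $A_s\subset U_s$ into its interior.
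\end{itemize}
The seven domains are pairwise disjoint. By \eqref{eq:Vi}, so are their images. Each formula extends to an orientation-preserving embedding of a slightly larger smooth disc.

We use the disc theorem \cite[Chapter~8, \S3]{Hi}: in a connected oriented manifold, two orientation-preserving embeddings of a closed disc of full dimension differ by a compactly supported ambient isotopy. Apply it to one disc at a time, in the complement of the discs already placed. That complement is connected because $d-1\ge2$. Hence $h$ extends to a $C^\infty$ diffeomorphism of $\R^{d-1}$ that is joined to the identity by a compactly supported isotopy.

Run this isotopy during a time interval contained in $(\frac23,1)$. We obtain a vector field $X=\partial_s+Y_s$ on $\R^{d-1}\times\R/\Z$, with $Y_s=0$ for $0\le s\le\frac23$, whose first return map to $\{s=0\}$ is $h$. It equals $\partial_s$ outside a compact invariant solid torus. Embed this solid torus in $M$ and extend $X$ smoothly in any way. If $M=S^{d-1}\times S^1$, extend it by $\partial_s$, which gives a suspension.

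\subsection{The impulsive region and the impulses}
Fix $v\in\R^{d-2}$ with $|v|=3$. We regard $D_0$ as a subset of $U_q$ through $(x,y)\mapsto(x,y+v)$. It is then disjoint from $A_q$. The set
\[
E=\{7\le|x|\le7K\}\setminus\bigcup_{i=1}^4KW_i
\]
is a union of six closed intervals. Let $S\subset U_p$ be a union of six disjoint smooth closed discs with $S\cap\{|y|\le\frac12\}=E\times\frac12B$. The impulsive region is
\[
D=(D_0\cup S)\times\{0\}.
\]
The role of $S$ is to intercept the orbits that miss the windows.

Define $I_0$ on $D_0$ by sending $(x,y)$ to the point $(1-x,\,v+\frac\vep4y)$ of $U_p$, at height $s=\frac13$. On $S$, let $I_0$ be any smooth embedding into $\inte A_s\times\{\frac13\}$.

For $I$ close to $I_0$ and $\zeta\in D_0$, write
\[
I(\zeta)=\big(C_0(\zeta)+(0,v),\ s(\zeta)\big)\in U_p\times\R/\Z .
\]
Let $\mathcal U$ be a $C^{1+\alpha}$-open neighborhood of $I_0$ so small that every $I\in\mathcal U$ has the following properties:
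\begin{itemize}
\item $I$ is an embedding transverse to $X$, with image in $\{0<s<\frac23\}$;
\item $I(S)\subset A_s\times(0,\frac23)$;
\item $C_0$ is injective and $\|C_0-C_*\|_{1+\alpha}<\vep$.
\end{itemize}
On $I(D)$, the function $\tau_1$ is either infinite or equal to an integer minus $s$. So its derivative is bounded on its domains of smoothness, and $\mathcal U\subset\mathscr I_D^{\mathcal T}$.

\begin{lemma}\label{le:return}
Let $I\in\mathcal U$. After an impact on $S$, an orbit never meets $D$ again. For $\zeta\in D_0$, the next point of impact exists and lies in $D_0$ if and only if $T(\zeta)=G(C_0(\zeta))$ is defined. In that case $T_I(\zeta)=T(\zeta)$, and $\tau_1(I(\zeta))=2l+3-s(\zeta)$, where $l$ is the level of the window containing $C_0^1(\zeta)$.
\end{lemma}

\begin{proof}
The first assertion follows from (d). Let $(x,y)=C_0(\zeta)+(0,v)\in U_p$, so that $|x|<7$ and $|y|\le4$. The $\varphi$-orbit of $I(\zeta)$ crosses $\{s=0\}$ at the points $h^j(x,y)$, $j\ge1$.

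If $x=0$, these points converge to $p$ and never meet $D$. Otherwise, let $l\ge0$ be the least integer with $|K^{l+1}x|\ge7$. By (a), the first $l$ of these points miss $D$, and
\[
h^{l+1}(x,y)=(K^{l+1}x,\,K^{-l-1}y).
\]
This point lies in $S$ unless $K^lx\in W_i$ for some $i$. The latter happens exactly when $x$ lies in some window, and that window then has level $l$. In this case (b) and (c) give
\[
h^{l+2+j}(x,y)=\big(K^{1-j}g_i(K^lx),\,K^{j-l-1}y\big)\in U_q,\qquad 0\le j\le l+1 .
\]
For $j\le l$ this point lies in $A_q$, hence outside $D$. For $j=l+1$ it is the point $G(C_0(\zeta))$ of $D_0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmA}}
Let $I\in\mathcal U$. Suppose that a periodic orbit of $\psi_I$ undergoes an impulse. By Lemma~\ref{le:return}, its points of impact form a periodic orbit of $T$. This contradicts Proposition~\ref{prop:odometer}.

Every periodic orbit of $\psi_I$ is therefore an orbit of $\varphi$ that misses $D$. Each point of $\inte D$ has a neighborhood in which all $\varphi$-orbits cross $D$. So periodic orbits cannot accumulate on $\inte D$, which proves (1).

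Let $\Lambda_I=\Lambda$ be given by Proposition~\ref{prop:odometer}. The orbit of $I(\pi(0))$ has successive points of impact $\pi(1),\pi(2),\dots$. It therefore enters every neighborhood of every point of $\Lambda_I$ at arbitrarily large times. Hence $\Lambda_I\subset\Omega(\psi_I)$, which proves (2).

Let $\nu$ be the image under $\pi$ of the Haar measure of $\Z_5$. The map $T$ is defined $\nu$-almost everywhere, preserves $\nu$ and is ergodic. Put $\tau=\tau_1\circ I$. If $5^l$ is the largest power of $5$ dividing $\theta+1$, then $\tau(\pi(\theta))\le2l+3$, by \eqref{eq:floors} and Lemma~\ref{le:return}. The set of such $\theta$ has measure less than $5^{-l}$, so $\tau\in L^1(\nu)$. Define
\[
\int\phi\,d\mu_I=\frac1{\int\tau\,d\nu}\int\!\!\int_0^{\tau(\zeta)}\phi\big(\varphi_t(I(\zeta))\big)\,dt\,d\nu(\zeta).
\]
This is the image of the natural measure of the special semiflow over $(T,\nu)$ with roof $\tau$, under a map that intertwines that semiflow with $\psi_I$. So $\mu_I$ is an ergodic invariant probability.

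Finally, let
\[
U=\{\varphi_{-t}(\zeta):\zeta\in\inte D_0,\ 0<t<\tfrac14\}.
\]
Each return to $\Lambda_I$ spends time $\frac14$ in $U$, so $\mu_I(U)>0$. For any $J\in\mathcal U$, every orbit of $\psi_J$ through $U$ undergoes an impulse, and so it is not periodic. This proves (3). \qed

\subsection{Proof of Corollary~\ref{corB}}
Choose $\alpha\in(0,1)$ with $1+\alpha\le r$, and let $\mathcal V$ be the set of $C^r$ impulses in $\mathcal U$. This set is $C^r$-open and contains $I_0$.

The point $\varphi_{-1/8}(\pi(1))$ is recurrent for $\psi_I$ and lies in $U$, which gives (1). Item (2) follows from items (1) and (2) of Theorem~\ref{thmA}. A weak$^*$ limit of probabilities that vanish on the open set $U$ also vanishes on $U$, which gives (3). For the last assertion, take $\hat D=I_0(D)$. \qed

\section{Proof of Theorem~\ref{thmC}}\label{sec:proofC}

We follow Pugh's scheme \cite{Pu1}, spreading one jump over many well separated floors. Fix $I\in\mathcal U$ and a large $n$.

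Take $\omega\in P_{n+1}$ and put $\omega'=T^{5^n}(\omega)$. Both points lie in $P_n$, by Proposition~\ref{prop:tower}(ii). Divide the segment between them by the points
\[
\omega_j=\omega'+\tfrac j{n-1}(\omega-\omega')\in P_n,\qquad 0\le j\le n-1 .
\]
For $0\le i<5^n$, let $m(i)$ be the number of $j\in\{0,\dots,n-2\}$ with $5^j<i$. Put
\[
z_i=T^i(\omega_{m(i)})\in T^i(P_n).
\]
Reading indices modulo $5^n$, we have $T(z_i)=z_{i+1}$ except when $i=5^j$ with $0\le j\le n-2$. For those indices,
\[
z_{5^j+1}=T(z'_j),\qquad\text{where } z'_j=T^{5^j}(\omega_{j+1}).
\]
The map $T^{5^j}=G\circ C_j$ has derivative of norm at most $4$ on the convex set $P_{j+1}$. Hence
\begin{equation}\label{eq:jump}
|z'_j-z_{5^j}|\le\frac{44\,K^{-n}}{n-1}.
\end{equation}

We claim that $|z_i-z_{5^j}|\ge K^{-n}$ whenever $i\ne5^j$. By \eqref{eq:floors}, the first coordinate of $z_{5^j}$ lies in $K^{-j}V_1$.

Suppose first that $i\not\equiv5^j\pmod{5^{j+1}}$. Then the first coordinate of $z_i$ lies in a different interval $K^{-l}V_{j'}$, or in $[-5K^{-n},5K^{-n}]$. By \eqref{eq:Vi}, the two points are at distance at least $\frac14K^{-j}$.

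Otherwise $i=5^j+i'$ with $i'>0$, and the largest power of $5$ dividing $i'$ is $5^l$ with $j<l<n$. Then $z_i=T^{5^j}(z)$ and $z_{5^j}=T^{5^j}(\omega_j)$, where $z=T^{i'}(\omega_{m(i)})$. By \eqref{eq:floors}, both $z$ and $\omega_j$ lie in $P_l\subset P_{j+1}$. Their first coordinates differ by at least $\frac12K^{-l}$, and their second coordinates by at most $2K^{-l}$. On $P_{j+1}$, the first component of $T^{5^j}$ satisfies $|\partial_x|\ge\frac14$ and $\|\partial_y\|\le2\kappa$. Therefore
\[
|z_i-z_{5^j}|\ge\big(\tfrac18-4\kappa\big)K^{-l}\ge K^{-n},
\]
and the claim is proved.

Fix a smooth function $\chi$ supported in the open unit ball of $\R^{d-1}$, with $\chi(0)=1$. Define $\Phi_n$ as the identity on $S$, and on $D_0$ by
\[
\Phi_n(z)=z+\sum_{j=0}^{n-2}\chi\big(2K^n(z-z_{5^j})\big)\,(z'_j-z_{5^j}).
\]
By the claim, the summands have disjoint supports, and these lie in $\inte D_0$. By \eqref{eq:jump}, $\|\Phi_n-\mathrm{id}\|_{C^1}=O(1/n)$. So $\Phi_n$ is a diffeomorphism for large $n$. It sends $z_{5^j}$ to $z_j'$ and fixes every other $z_i$.

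The points $z_i$ thus form a periodic orbit of $T\circ\Phi_n$, which is the first return map of the impulse $I\circ\Phi_n$. This orbit has one point in each floor of level $n$. Every floor meets $\Lambda_I$, the floors cover $\Lambda_I$, and their diameters tend to $0$. Hence these orbits converge to $\Lambda_I$ in the Hausdorff metric. \qed

\section{Concluding remarks and future perspectives}\label{sec:final}

\subsubsection*{Perturbations of the vector field}
By (b), pieces of the unstable manifold of $p$ lie inside the stable manifold of $q$. No change of the impulse affects this coincidence, but an arbitrarily small change of $X$ can destroy it. Our argument therefore says nothing about simultaneous perturbations of $X$ and $I$. It would be interesting to know whether the map $G$ can be replaced by a mechanism that is itself robust.

\subsubsection*{Dependence on the exponent}
The flow depends on $\alpha$, since $K^\alpha$ must exceed a fixed constant. We do not know whether a single impulse, with compact $D$, can resist closing in all the topologies $C^{1+\alpha}$ at once.

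\subsubsection*{Volume preserving impulsive semiflows}
The impulse $I_0$ strongly contracts the direction $y$, and Lemma~\ref{le:cone} uses this. Whether the $C^r$ closing lemma holds for volume preserving flows and impulses is left open.

\end{document}
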